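\documentclass[12pt,reqno]{scrartcl}
\usepackage{amssymb,amsthm,amsmath,natbib,parskip,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\newcommand{\hs}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert_2}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ch}{\hat{\mathcal C}_n}
\newcommand{\Hiid}{H_{0,\mathrm{iid}}}

\title{Necessary and sufficient conditions for the asymptotic normality of the kernel lag-window white noise test}
\author{Claude}
\date{Autonomous unpublished manuscript}

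\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when the kernel lag-window white noise statistic of Hong (1996) and Characiejus and Rice (2020) has a standard normal limit for independent and identically distributed observations in a separable Hilbert space. Those papers assume a finite fourth moment and a bandwidth with $p_n\to\infty$ and $p_n=o(n)$. We give a necessary and sufficient condition that covers every centred distribution with finite variance and every diverging bandwidth. For the usual kernels and $p_n\asymp n^\gamma$ with $0<\gamma<1$, no moment is assumed, and the condition reduces to a zero mean and two tail bounds. The critical number of moments is $\max\{4\gamma/(2-\gamma),\,4(1+\gamma)/(2+\gamma)\}$. We also show that a modified statistic is asymptotically standard normal under two moments for every diverging bandwidth, including bandwidths larger than the sample size.
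\end{abstract}

\section{Introduction}

This paper concerns the range of validity of a widely used class of white noise tests for scalar and functional time series. The hypothesis that a series is uncorrelated makes sense as soon as its variance is finite. For independent scalar observations, a finite variance also suffices for the joint asymptotic normality of finitely many sample autocorrelations; see \cite{aw}. A test that detects correlation at all lags must use a growing number of lags, and the theory for such tests rests on higher moments. These are doubtful for many of the financial series to which the tests are applied.

General white noise tests have been built in both the time and the frequency domain. \cite{hong} compared a kernel lag-window estimate of a scalar spectral density with a constant, and obtained a normal limit for independent observations with four moments. \cite{shao} and \cite{xw} allowed dependence under stronger moment conditions. For functional data, \cite{hhr} summed the squared norms of a slowly growing number of autocovariance operators, while \cite{zhang} and \cite{bcd} worked with periodogram operators. \cite{bdw} and \cite{cjqy} treat locally stationary and high-dimensional functional series. The result closest to ours is Theorem~1 of \cite{cr}, who extended Hong's statistic to a separable Hilbert space. They proved that their statistic $T_n$ is asymptotically standard normal for a centred independent and identically distributed sequence $\{u_t\}$ if $\E\|u_0\|^4<\infty$, $p_n\to\infty$ and $p_n/n\to0$. Here $n$ is the sample size and $p_n$ is the bandwidth.

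We replace these sufficient conditions by conditions that are both necessary and sufficient. Our first theorem does so for every centred distribution with finite variance and every $p_n\to\infty$. The condition involves only the weights and the distribution of $\|u_0\|$. We then show that a zero mean and a finite variance are themselves forced by the normal limit when $p_n=o(n)$ grows faster than a certain power of $\log n$. For polynomial bandwidths, this gives a characterisation among all nonzero distributions, in the spirit of the theorem of \cite{ggm} for Student's statistic. For example, the bandwidths $n^{1/5}$ and $n^{1/3}$ used by \cite{cr} need only $24/11$ and $16/7$ moments, respectively, and neither number can be lowered.

The proof shows that $T_n$ is asymptotically the sum of a Gaussian term and an independent quadratic form in $\|u_1\|^2,\ldots,\|u_n\|^2$, which consists of the centred diagonal terms of the statistic. Deleting diagonal terms is a known device in high-dimensional white noise testing; see \cite{flm} and \cite{chll}. The latter also prove asymptotic independence of the two parts, for a fixed number of lags, growing dimension and high moments. We show that deleting the diagonal and adding one term to the variance gives a test that is valid under two moments, with no upper bound on the bandwidth.

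Section~\ref{sec:main} defines the statistics and states the results. Section~\ref{sec:ex} works out some heavy-tailed examples, and Section~\ref{sec:conc} describes what remains open. The proofs are in the Appendix, after the references.

\section{Statement of method and main results}\label{sec:main}

Let $\mathbb H$ be a real separable Hilbert space. We write $x\otimes y$ for the operator $z\mapsto\langle z,y\rangle x$, $\hs{\cdot}$ for the Hilbert-Schmidt norm and $\Tr$ for the trace. The relation $a_n\asymp a_n'$ means that $a_n/a_n'$ is eventually bounded away from zero and infinity. Let $\{u_t\}_{t\in\mathbb Z}$ be a strictly stationary sequence in $\mathbb H$, and put $Y_t=\|u_t\|^2$.

\begin{assumption}\label{as:mom}
$\E u_0=0$ and $0<\sigma^2=\E\|u_0\|^2<\infty$.
\end{assumption}

Under this assumption the autocovariance operators $\Cc(j)=\E[u_j\otimes u_0]$ exist. The null hypothesis is
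\[
\Hiid:\quad\text{the random elements $u_t$ are independent and identically distributed.}
\]

\subsection{Definition of test statistic and null asymptotics}

The statistic depends on a kernel $k$ and a bandwidth $p_n>0$.

\begin{assumption}\label{as:ker}
$k:\mathbb R\to[-1,1]$ is symmetric and continuous at zero, $k(0)=1$, and $k(x)=O(x^{-\alpha})$ as $x\to\infty$ for some $\alpha>1/2$.
\end{assumption}

\begin{assumption}\label{as:band}
$p_n\to\infty$ as $n\to\infty$.
\end{assumption}

Put $w_j=k^2(j/p_n)$ for $j\ge1$ and $w_0=0$, and define
\[
\Ch(j)=\frac1n\sum_{t=j+1}^nu_t\otimes u_{t-j},\qquad
\hat\sigma_n^2=\frac1n\sum_{t=1}^nY_t,\qquad
\hat Q_n^2=2\sum_{j=1}^{n-1}w_j\hs{\Ch(j)}^2 .
\]
Up to a factor $2\pi$, $\hat Q_n^2$ is the integrated squared distance between the lag-window estimate of the spectral density operator and $(2\pi)^{-1}\Ch(0)$. With
\[
C_n(k)=\sum_{j=1}^{n-1}\Bigl(1-\frac jn\Bigr)w_j,\qquad
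D_n(k)=\sum_{j=1}^{n-2}\Bigl(1-\frac jn\Bigr)\Bigl(1-\frac{j+1}n\Bigr)w_j^2,
\]
the statistic of \cite{cr} is
\[
T_n=\frac{2^{-1}n\hat Q_n^2-\hat\sigma_n^4C_n(k)}{\hs{\Ch(0)}^2\sqrt{2D_n(k)}}.
\]
It is set to zero if the denominator vanishes. For $\mathbb H=\mathbb R$ it is the statistic of \cite{hong}.

Our criterion uses truncated moments, like the classical criterion for the weak law of large numbers. Let $b_n=n\sqrt{p_n}$ and $\tau(x)=\max\{-1,\min(x,1)\}$. Given a level $q_n\in[0,\infty]$, let
\[
X=\min(Y_1,q_n),\qquad X'=\min(Y_2,q_n),\qquad\mu=\E X,
\]
and for $x\ge0$ and $1\le t\le n$ let
\[
\psi_t(x)=\sum_{s=1}^n\E\tau\Bigl(\frac{w_{|t-s|}\,xX}{b_n}\Bigr)-\frac{2C_n(k)\mu x}{b_n}.
\]
The dependence of these objects on $n$ is suppressed. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $\Hiid$ and Assumptions~\ref{as:mom}, \ref{as:ker} and \ref{as:band} hold. Then $T_n\xrightarrow{d}N(0,1)$ if and only if $p_n/n\to0$ and there is a sequence $q_n$ such that, as $n\to\infty$,
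\begin{enumerate}[(a)]
\item $n\Prob(Y_1>q_n)\to0$ and $n^{-1}\sqrt{p_n}\,\E X^2\to0$;
\item $\sum_{1\le s<t\le n}\E\tau^2(w_{t-s}XX'/b_n)\to0$;
\item $\sum_{t=1}^n\E\tau^2(\psi_t(X))\to0$;
\item $\sum_{t=1}^n\E[2\tau(\psi_t(X))-\psi_t(X)]\to0$.
\end{enumerate}
\end{thm}

\begin{rmrk}
Condition (a) limits the effect of large observations on $\hat\sigma_n^4$. Condition (b) excludes two large observations at a distance of order $p_n$. Condition (c) limits the effect of a single observation on the whole numerator. In particular, it excludes a large observation near an end of the sample, where it enters fewer lagged products than the centring allows for. Condition (d) removes the remaining bias.
\end{rmrk}

\begin{rmrk}\label{rem:four}
If $\E\|u_0\|^4<\infty$ and $p_n/n\to0$, then the conditions hold, and we recover Theorem~1 of \cite{cr}. Conversely, if $\E\|u_0\|^4=\infty$, then the normal limit fails for some diverging $p_n=o(n)$. Both claims are verified in Appendix~\ref{app:poly}. Thus the fourth moment is the price of admitting all such bandwidths at once.
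\end{rmrk}

Assumption~\ref{as:mom} can be dropped from the hypotheses for most bandwidths, because the normal limit implies it.

\begin{thm}\label{thm:var}
Suppose that $\Hiid$ and Assumptions~\ref{as:ker} and \ref{as:band} hold, that $\Prob(u_0\ne0)>0$, that $p_n/n\to0$, and that $\sum_nn^{-1}p_n^{-1/4}<\infty$. If $T_n=O_p(1)$, then Assumption~\ref{as:mom} holds.
\end{thm}

The series converges if $p_n\ge(\log n)^{4+\epsilon}$ for some $\epsilon>0$ and all large $n$. For polynomial bandwidths the criterion takes a simple form that does not depend on the kernel. For $0<\gamma<1$, define
\[
r_1=\frac{4\gamma}{2-\gamma},\qquad r_2=\frac{4(1+\gamma)}{2+\gamma},\qquad\nu=\frac{\gamma}{1+\gamma}.
\]

\begin{thm}\label{thm:poly}
Suppose that $\Hiid$ holds, that $\Prob(u_0\ne0)>0$, that Assumption~\ref{as:ker} holds with $\alpha=1$, and that $p_n\asymp n^\gamma$ with $0<\gamma<1$. Then $T_n\xrightarrow{d}N(0,1)$ if and only if $u_0$ has mean zero and, as $x\to\infty$,
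\begin{gather}
x^{r_1}\Prob(\|u_1\|>x)\to0,\label{eq:edge}\\
x^{r_2}\Prob\bigl(\|u_1\|\|u_2\|>x,\ \min(\|u_1\|,\|u_2\|)>x^\nu\bigr)\to0.\label{eq:pair}
\end{gather}
\end{thm}

The truncated, Bartlett, Parzen, Daniell and quadratic spectral kernels are all covered.

\begin{rmrk}\label{rem:mom}
Since $\nu<1/2$, considering the event $\min(\|u_1\|,\|u_2\|)>\sqrt x$ shows that \eqref{eq:pair} implies $x^{r_2}\Prob(\|u_1\|>x)\to0$. Put $r^*=\max(r_1,r_2)>2$. For a centred distribution, $\E\|u_0\|^{r^*}<\infty$ is therefore sufficient for the normal limit, and $x^{r^*}\Prob(\|u_0\|>x)\to0$ is necessary. The two exponents cross at $\gamma_0=(\sqrt{17}-1)/4\approx0.78$. For $\gamma>\gamma_0$, \eqref{eq:edge} implies \eqref{eq:pair}. Equivalently, $r\in(2,4)$ moments guarantee the normal limit exactly when
\[
\gamma\le\min\Bigl\{\frac{2r}{r+4},\ \frac{2r-4}{4-r}\Bigr\}.
\]
\end{rmrk}

\subsection{Modification of test statistic}

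The tail restrictions above come from the diagonal terms of $\hat Q_n^2$. The restriction $p_n/n\to0$ comes from a covariance between different lags that $D_n(k)$ ignores. Both can be removed. Define
\[
R_n=2^{-1}n\hat Q_n^2-\frac1n\sum_{1\le s<t\le n}w_{t-s}Y_sY_t,\qquad
B_n(k)=\frac2{n^2}\sum_{i,j\ge1}(n-i-j)_+w_iw_j,
\]
and
\[
\tilde T_n=\frac{R_n}{\bigl[2D_n(k)\hs{\Ch(0)}^4+2B_n(k)\Tr\Ch(0)^4\bigr]^{1/2}}.
\]

\begin{thm}\label{thm:mod}
Suppose that $\Hiid$ and Assumptions~\ref{as:mom}, \ref{as:ker} and \ref{as:band} hold. Then $\tilde T_n\xrightarrow{d}N(0,1)$. Moreover, $T_n\xrightarrow{d}N(0,1)$ if and only if $T_n-\tilde T_n\xrightarrow{p}0$.
\end{thm}

The bandwidth may be proportional to $n$ or larger, so all $n-1$ lags may receive equal weight. Whenever $T_n$ has its normal limit, the two tests have the same limiting power against contiguous alternatives.

\subsection{Consistency}

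The modified test is consistent without fourth moments or cumulant conditions.

\begin{thm}\label{thm:cons}
Suppose that $\{u_t\}_{t\in\mathbb Z}$ is strictly stationary and ergodic, that Assumptions~\ref{as:mom}, \ref{as:ker} and \ref{as:band} hold, and that $p_n/n\to0$. Then, almost surely,
\[
\liminf_{n\to\infty}\frac{\sqrt{2D_n(k)}}{n}\,\tilde T_n\ge\frac{\sum_{j\ge1}\hs{\Cc(j)}^2}{\hs{\Cc(0)}^2}.
\]
\end{thm}

Since $D_n(k)\asymp p_n$, the statistic diverges at least at the rate $n/\sqrt{p_n}$ if $\Cc(j)\ne0$ for some $j\ge1$.

\section{Examples}\label{sec:ex}

In this section the observations are centred and satisfy $\Hiid$, and $k$ and $p_n$ are as in Theorem~\ref{thm:poly}.

Suppose first that $\Prob(\|u_0\|>x)\sim cx^{-r}$ with $c>0$ and $2<r<4$. By Remark~\ref{rem:mom}, $T_n$ has a standard normal limit if and only if $r>r^*$. The failure can be severe. We show in Appendix~\ref{app:poly} that
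\begin{equation}\label{eq:size}
\Prob(T_n>z)\to2/r\quad\text{for every }z\in\mathbb R,\qquad\text{if }r_2<r<r_1.
\end{equation}
For Student's distribution with three degrees of freedom, the test based on $T_n$ is thus valid exactly when $\gamma<6/7$. For $\gamma>6/7$ its size tends to $2/3$ at every nominal level. The test based on $\tilde T_n$ is valid throughout.

Suppose next that $\gamma\le\gamma_0$ and $\Prob(\|u_0\|>x)\sim cx^{-r_2}(\log x)^{-\beta}$. Summing over dyadic ranges of $\|u_1\|$ shows that the expression in \eqref{eq:pair} is of exact order $(\log x)^{1-2\beta}$. The normal limit therefore holds if and only if $\beta>1/2$. The moment of order $r_2$ is finite only for $\beta>1$, while $x^{r_2}\Prob(\|u_0\|>x)\to0$ for every $\beta>0$. Hence \eqref{eq:pair} is equivalent to neither of these simpler conditions.

\section{Conclusion}\label{sec:conc}

We have characterised the normal limit of the kernel lag-window statistic for independent observations with finite variance. For polynomial bandwidths the characterisation covers all nonzero distributions. The modified statistic requires only a finite variance and a diverging bandwidth.

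Two cases are not treated. The first is an infinite variance combined with a bandwidth outside the scope of Theorem~\ref{thm:var}; the autocovariance operators need not exist there. The second is dependent white noise, so we do not address the conjecture in Section~5 of \cite{cr}. Our results are asymptotic, and we have not studied $\tilde T_n$ in finite samples.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\cite{cr} apply a martingale central limit theorem after discarding the diagonal terms. We keep those terms and show that they are asymptotically independent of the rest. For the Gaussian part we use the replacement method of \cite{moo} and \cite{npr}. For necessity we use random signs, as in \cite{kw} and \cite{gz}.

Throughout, $n$ is large and $K$ denotes positive constants that do not depend on $n$. We write $p=p_n$, $m=\min(p,n)$ and $b=n\sqrt m$, so that $b=b_n$ when $p\le n$. By Assumption~\ref{as:ker}, there is $\delta\in(0,1/4)$ such that $w_j\ge1/2$ for $1\le j\le\delta p$. Also $w_j\le K\min\{1,(p/j)^{2\alpha}\}$. Consequently
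\begin{equation}\label{eq:orders}
\sum_{j<n}w_j\asymp C_n(k)\asymp D_n(k)\asymp m,\qquad B_n(k)\asymp m^2/n.
\end{equation}
Put
\[
\rho_t=\sum_{s=1}^nw_{|t-s|},\qquad\bar\rho=\frac1n\sum_{t=1}^n\rho_t=2C_n(k),\qquad c_t=\frac{\rho_t-\bar\rho}b,\qquad G_{st}=w_{|t-s|}-\frac{\bar\rho}n.
\]
Then $\sum_tc_t=0$, $|c_t|\le K\sqrt m/n$ and $\sum_tG_{st}^2\le Km$. For $y\in\mathbb R^n$ let $\Delta(y)=y^\top Gy/(2b)$, and let $\Delta_n=\Delta(Y_1,\ldots,Y_n)$. The numerator of $T_n$ equals $R_n+\sqrt m\,\Delta_n$.

Expanding the Hilbert-Schmidt norms gives
\begin{equation}\label{eq:R}
R_n=\frac2n\sum_{i,j\ge1}\ \sum_{l=1}^{n-i-j}w_j\langle u_l,u_{l+i}\rangle\langle u_{l+j},u_{l+i+j}\rangle=W_n+W_n',
\end{equation}
where $W_n=W_n(u)$ collects the terms with $i\ne j$ and $W_n'$ those with $i=j$. Let
\[
s_n^2=s_n^2(u)=2D_n(k)\hs{\Cc(0)}^4+2B_n(k)\Tr\Cc(0)^4\asymp m.
\]
The following three lemmas are proved in Section~\ref{app:aux}. The first two are stated under the hypotheses of Theorem~\ref{thm:main}.

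\begin{lemma}\label{lem:W}
We have $\E W_n^2=s_n^2+O(1)$ and $W_n'=o_p(\sqrt m)$. If the pairs $(u_t,v_t)$ are independent and identically distributed, $\E v_0=0$ and $\E\|v_0\|^2\le2\sigma^2$, then $\E|W_n(u)-W_n(v)|^2\le Km\E\|u_0-v_0\|^2$, where $K$ does not depend on $v$.
\end{lemma}

\begin{lemma}\label{lem:indep}
For all bounded real sequences $\theta_n$ and $\vartheta_n$,
\[
\E\exp(\ii\theta_nW_n/s_n+\ii\vartheta_n\Delta_n)-e^{-\theta_n^2/2}\E\exp(\ii\vartheta_n\Delta_n)\to0.
\]
\end{lemma}

\begin{lemma}\label{lem:elem}
(i) Let $\Pi_n$ be a multilinear polynomial of degree at most two in independent symmetric signs, with random coefficients that are independent of the signs. If $\Pi_n\xrightarrow{p}0$, then the sum of its squared coefficients tends to zero in probability.

(ii) If $S_n$ is a sum of independent $[0,1]$-valued random variables and $S_n\xrightarrow{p}0$, then $\E S_n\to0$.
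\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to $\Delta_n$.} By the law of large numbers in a Hilbert space, $\hs{\Ch(0)-\Cc(0)}\to0$ almost surely. Lemma~\ref{lem:W} then gives
\begin{equation}\label{eq:T}
T_n=(1+o_p(1))\bigl(\kappa_nW_n/s_n+\lambda_n\Delta_n+o_p(1)\bigr),
\end{equation}
where
\[
\kappa_n^2=1+\frac{B_n(k)\Tr\Cc(0)^4}{D_n(k)\hs{\Cc(0)}^4},\qquad\lambda_n=\frac{\sqrt m}{\hs{\Cc(0)}^2\sqrt{2D_n(k)}}.
\]
By \eqref{eq:orders}, $\kappa_n^2-1\asymp m/n$ and $\lambda_n\asymp1$. By Lemma~\ref{lem:indep}, $T_n\xrightarrow{d}N(0,1)$ if and only if
\[
e^{-\theta^2(\kappa_n^2-1)/2}\,\E\exp(\ii\theta\lambda_n\Delta_n)\to1\quad\text{for every }\theta\in\mathbb R.
\]
Both factors have modulus at most one, so this holds if and only if both tend to one. Hence
\begin{equation}\label{eq:equiv}
T_n\xrightarrow{d}N(0,1)\quad\Longleftrightarrow\quad p/n\to0\ \text{ and }\ \Delta_n\xrightarrow{p}0.
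\end{equation}
In the rest of the proof we assume that $p/n\to0$, so that $m=p$.

\emph{Step 2: linearisation.} Suppose that (a) and (b) hold. Let $X_t=\min(Y_t,q_n)$, with sample mean $\bar X$, and let $h_{st}=\tau(w_{|t-s|}X_sX_t/b)$. With probability tending to one, $X_t=Y_t$ and $h_{st}=w_{t-s}X_sX_t/b$ for all $s<t$. On that event,
\[
\Delta_n=\sum_{s<t}h_{st}-\frac{n\bar\rho}{2b}(2\mu\bar X-\mu^2)-\frac{n\bar\rho}{2b}(\bar X-\mu)^2.
\]
The last term has mean at most $K\sqrt p\,\E X^2/n\to0$ in absolute value. The variables
\[
h_{st}-\E[h_{st}\mid X_s]-\E[h_{st}\mid X_t]+\E h_{st},\qquad s<t,
\]
are orthogonal, and their sum has second moment at most $\sum_{s<t}\E h_{st}^2\to0$. Since $\frac12\sum_t\E\psi_t(X)=\sum_{s<t}\E h_{st}-n\bar\rho\mu^2/(2b)$, we obtain
\begin{equation}\label{eq:lin}
\Delta_n=\sum_{t=1}^n\psi_t(X_t)-\frac12\sum_{t=1}^n\E\psi_t(X)+o_p(1).
\end{equation}

\emph{Step 3: sufficiency.} Suppose that (c) also holds. Then $\psi_t(X_t)=\tau(\psi_t(X_t))$ for all $t$ with probability tending to one, and the variance of $\sum_t\tau(\psi_t(X_t))$ tends to zero. Thus
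\begin{equation}\label{eq:bias}
\Delta_n=\frac12\sum_{t=1}^n\E[2\tau(\psi_t(X))-\psi_t(X)]+o_p(1).
\end{equation}
So (a)--(d) imply $\Delta_n\xrightarrow{p}0$.

\emph{Step 4: two consequences of $\Delta_n\xrightarrow{p}0$.} Suppose from now on that $\Delta_n\xrightarrow{p}0$. Let $\{Y_t'\}$ be an independent copy of $\{Y_t\}$, and let $\varepsilon_t$ be independent symmetric signs. The variables $(Y_t+Y_t')/2+\varepsilon_t(Y_t-Y_t')/2$ have the same joint distribution as the $Y_t$. We substitute them into $\Delta$ and apply Lemma~\ref{lem:elem}(i). The coefficients of $\varepsilon_s\varepsilon_t$ give
\begin{equation}\label{eq:sym}
b^{-2}\sum_{s<t}G_{st}^2(Y_s-Y_s')^2(Y_t-Y_t')^2\xrightarrow{p}0.
\end{equation}
Choose $L$ with $\Prob(Y_1\le L)\ge1/2$, and put $Z_t=(Y_t-L)_+$ and $\Xi_n=b^{-2}\sum_{s<t}G_{st}^2Z_s^2Z_t^2$. We have $|Y_t-Y_t'|\ge Z_t\ind\{Y_t'\le L\}$. So the sum in \eqref{eq:sym} dominates a variable that lies in $[0,\Xi_n]$ and has conditional mean at least $\Xi_n/4$ given $\{Y_t\}$. That variable is at least $\Xi_n/8$ with conditional probability at least $1/8$. Hence $\Xi_n\xrightarrow{p}0$.

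Let $s$ be among the first and $t$ among the last $\lfloor n/3\rfloor$ indices. Then $w_{t-s}\le K(p/n)^{2\alpha}=o(p/n)$, and so $|G_{st}|\ge p/(Kn)$. Therefore $K\Xi_n$ dominates the product of two independent copies of $\sqrt p\,n^{-2}\sum_{t\le n/3}Z_t^2$, and this variable tends to zero in probability. Since $Y_t\le Z_t+L$,
\begin{equation}\label{eq:A}
A_n:=\frac{\sqrt p}{n^2}\sum_{t=1}^nY_t^2\xrightarrow{p}0.
\end{equation}
Using also $w_{t-s}^2\le2G_{st}^2+2(\bar\rho/n)^2$, we obtain
\begin{equation}\label{eq:V}
b^{-2}\sum_{s<t}w_{t-s}^2Y_s^2Y_t^2\le K\Bigl(\Xi_n+A_n^2+n^{-2}\sum_{t=1}^n(1+Y_t^2)\Bigr)\xrightarrow{p}0.
\end{equation}

\emph{Step 5: necessity of (a) and (b).} Fix $\epsilon\in(0,1)$, and define $X$, $X_t$ and $h_{st}$ with the level $q=\inf\{x\ge0:\Prob(Y_1>x)\le\epsilon/n\}$. Then $\Prob(Y_1>q)\le\epsilon/n\le\Prob(X=q)$. So the probability that $X_t=q$ for some $t\le n/2$ is bounded away from zero, and \eqref{eq:A} gives $\sqrt p\,q^2/n^2\to0$. Lemma~\ref{lem:elem}(ii), applied to $\sqrt p\,n^{-2}\sum_tX_t^2$, now gives $\sqrt p\,\E X^2/n\to0$.

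By \eqref{eq:V}, $S=\sum_{s<t}h_{st}^2\xrightarrow{p}0$. Condition on the first index $t\le n/2$ with $X_t=q$. The later variables keep their distribution, so $\sum_{j\le n/2}\tau^2(w_jqX_j/b)\xrightarrow{p}0$. By Lemma~\ref{lem:elem}(ii), the mean of this sum tends to zero. For $j>n/2$ we have $w_j\le Kp/n$, and hence
\[
\sum_{n/2<j<n}\E\tau^2(w_jqX/b)\le K\,\frac{\sqrt p\,q^2}{n^2}\cdot\frac{\sqrt p\,\E X^2}{n}\to0.
\]
Thus $g_n:=2\sum_{j<n}\E\tau^2(w_jqX/b)\to0$. In the expansion of $\E S^2$, consider two pairs that share exactly one index, and bound the shared variable by $q$ in one of the two factors. This gives
\[
\E S^2\le(\E S)^2+(1+2g_n)\E S.
\]
By the Paley-Zygmund inequality, $\Prob(S\ge\E S/2)\ge\E S/\{4(\E S+1+2g_n)\}$. Since $S\xrightarrow{p}0$, it follows that $\E S\to0$. These conclusions hold for each fixed $\epsilon$. Letting $\epsilon=\epsilon_n$ tend to zero slowly enough yields a sequence $q_n$ that satisfies (a) and (b).

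\emph{Step 6: necessity of (c) and (d).} Let $\zeta_t=\psi_t(X_t)$, and let $\{\zeta_t'\}$ be an independent copy. By \eqref{eq:lin}, $\sum_t(\zeta_t-\zeta_t')\xrightarrow{p}0$. The summands are independent and symmetric, so both parts of Lemma~\ref{lem:elem} apply and give $\sum_t\E\tau^2(\zeta_t-\zeta_t')\to0$. Since $|\psi_t(x)|\le Kx\sqrt p/n$, we have $|\zeta_t'|\le K\sqrt p/n$ with probability at least $1/2$. Restricting to that event shows that
\[
\E\tau^2(\zeta_t)\le4\E\tau^2(\zeta_t-\zeta_t')+Kp/n^2.
\]
Summing over $t$ gives (c), and then \eqref{eq:bias} gives (d).
\end{proof}

\subsection{Auxiliary lemmas}\label{app:aux}

Call a set $S=\{l,l+i,l+j,l+i+j\}\subset\{1,\ldots,n\}$ with $1\le i<j$ a \emph{quadruple}. Each quadruple carries two terms of $W_n$, indexed by $(l,i,j)$ and $(l,j,i)$. Each term is linear in each of its four variables.

\begin{proof}[Proof of Lemma~\ref{lem:W}]
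Terms that belong to different quadruples are orthogonal. Moreover,
\[
\E\langle u_1,u_2\rangle^2\langle u_3,u_4\rangle^2=\hs{\Cc(0)}^4,\qquad
\E\langle u_1,u_2\rangle\langle u_3,u_4\rangle\langle u_1,u_3\rangle\langle u_2,u_4\rangle=\Tr\Cc(0)^4.
\]
Hence
\[
\E W_n^2=\frac4{n^2}\sum_{i\ne j}(n-i-j)_+\bigl[w_j^2\hs{\Cc(0)}^4+w_iw_j\Tr\Cc(0)^4\bigr].
\]
Adding the terms with $i=j$, which total $O(m/n)$, gives exactly $s_n^2$.

The same orthogonality holds for $W_n(u)-W_n(v)$. Replacing the four variables one at a time shows that the term indexed by $(l,i,j)$ has second moment at most $Kn^{-2}w_j^2\E\|u_0-v_0\|^2$. Summing proves the last claim.

Finally, $W_n'=2n^{-1}\sum_s\langle u_s,\mathcal A_su_s\rangle$, where $\mathcal A_s=\sum_jw_j\,u_{s-j}\otimes u_{s+j}$ and the sum runs over $1\le j\le\min(s-1,n-s)$. The operator $\mathcal A_s$ is independent of $u_s$, and $\E\hs{\mathcal A_s}^2\le Km$. So the part of $W_n'$ with $Y_s>M$ has $L^1$ norm at most $K\sqrt m\,\E[Y_1\ind\{Y_1>M\}]$.

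The terms $\langle u_{s-j},u_s\rangle\langle u_s,u_{s+j}\rangle\ind\{Y_s\le M\}$ are orthogonal for distinct $(s,j)$. Indeed, the variables with the smallest and the largest index enter linearly, and these two indices determine $(s,j)$. So the part with $Y_s\le M$ has second moment at most $KM^2m/n$. Divide by $\sqrt m$, and let $n\to\infty$ and then $M\to\infty$.
\end{proof}

The proof of Lemma~\ref{lem:indep} rests on the bounded case.

\begin{lemma}\label{lem:clt}
Let $(v_t,\eta_t)$ be independent and identically distributed, bounded and centred random vectors in $\mathbb R^d\times\mathbb R$, with $\E\|v_0\|^2>0$. For every $L$, uniformly in $|\theta|\le L$ and $\max_t|\beta_t|\le Ln^{-1/2}$,
\[
\E\exp\Bigl(\ii\theta\frac{W_n(v)}{s_n(v)}+\ii\sum_{t=1}^n\beta_t\eta_t\Bigr)-e^{-\theta^2/2}\E\exp\Bigl(\ii\sum_{t=1}^n\beta_t\eta_t\Bigr)\to0.
\]
\end{lemma}

\begin{proof}
In coordinates, the coefficients of $W_n(v)/s_n(v)$ on a quadruple $S$ are bounded by $K\omega(S)$, where $\omega(S)=(w_i+w_j)/(n\sqrt m)$. Three given indices lie in at most three quadruples, so two given indices lie in at most $3n$. Also, for every $t$,
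\begin{equation}\label{eq:count}
\max_S\omega(S)\le\frac2{n\sqrt m},\qquad\sum_{S\ni t}\omega(S)\le K\sqrt m,\qquad\sum_{S\ni t}\omega^2(S)\le\frac Kn.
\end{equation}

We replace the vectors $(v_t,\eta_t)$, one at a time, by centred Gaussian vectors with the same covariance. At step $t$, the variable $\theta W_n/s_n+\sum_s\beta_s\eta_s$ is an affine function of the $t$th vector. Its gradient $\nabla_t$ consists of $\beta_t$ and of multilinear cubic forms in the other vectors. For martingale differences $d_s$, the Burkholder and Minkowski inequalities give $\|\sum d_s\|_{L^4}^2\le K\sum\|d_s\|_{L^4}^2$. Applying this three times and using \eqref{eq:count}, we get $\E\|\nabla_t\|^4\le Kn^{-2}$. By Taylor's theorem, each replacement changes the characteristic function by at most $K\E\|\nabla_t\|^3\le Kn^{-3/2}$. The same holds with $\theta=0$. We may therefore assume that the vectors are Gaussian.

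Now $\sum_t\beta_t\eta_t$ belongs to the first Wiener chaos and has bounded variance. The variable $W_n(v)/s_n(v)$ is a multiple integral $I_4(f_n)$ whose variance tends to one. Its symmetric kernel $f_n$ is defined on $(\{1,\ldots,n\}\times\{1,\ldots,d+1\})^4$. It vanishes unless the four time indices form a quadruple $S$, and it is then bounded by $K\omega(S)$.

View $f_n$ as a matrix $F_r$ whose rows are indexed by $r$ of its arguments. The squared operator norm of a matrix is at most the product of its largest absolute row and column sums. The counting bounds therefore give
\[
\|F_1\|_{\mathrm{op}}^2=\|F_3\|_{\mathrm{op}}^2\le K/n,\qquad\|F_2\|_{\mathrm{op}}^2\le K/m.
\]
Thus the contractions satisfy $\|f_n\otimes_rf_n\|\le\|F_r\|_{\mathrm{op}}\|f_n\|\to0$ for $r=1,2,3$. By \cite{np}, this and the convergence of the variance imply $I_4(f_n)\xrightarrow{d}N(0,1)$. By \cite{pt}, multiple integrals of different orders that have convergent variances and Gaussian limits converge jointly to independent Gaussian variables. We apply this along subsequences on which $\theta$ and the variance of $\sum_t\beta_t\eta_t$ converge. Since the sequences of $\theta$ and $\beta_t$ were arbitrary, the convergence is uniform.
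\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Fix a large integer $M$ and let $I_t=\ind\{Y_t\le M\}$. If $I_t=1$, put $u_t^*=u_t$. Otherwise let $u_t^*$ be a fresh draw from the conditional distribution of $u_0$ given $Y_0\le M$. The $u_t^*$ are independent and identically distributed, and they are independent of the $\sigma$-field $\mathcal G$ generated by all $I_t$ and $(1-I_t)Y_t$.

Let $v_t$ be the projection of $u_t^*-\E u_t^*$ onto the span of the first $M$ vectors of a fixed orthonormal basis. As $M\to\infty$, we have $\E\|u_0-v_0\|^2\to0$, and so $s_n(v)/s_n\to1$ uniformly in large $n$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:approx}
\lim_{M\to\infty}\limsup_{n\to\infty}\E|W_n(u)/s_n-W_n(v)/s_n(v)|^2=0.
\end{equation}

Put $\eta_t=\|u_t^*\|^2-\E\|u_t^*\|^2$, $\zeta_t=I_t\eta_t$ and $V_t=Y_t-\zeta_t$. Then $V_t$ is nonnegative and $\mathcal G$-measurable, with mean $\sigma^2$. Given $\mathcal G$, the $\zeta_t$ are independent, centred and bounded by $M$. With $\tilde V_t=V_t-\sigma^2$,
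\[
\Delta_n=\Delta(V)+\sigma^2\sum_tc_tI_t\eta_t+b^{-1}\tilde V^\top G\zeta+\Delta(\zeta).
\]
We show that the last two terms are $o_p(1)$ for fixed $M$. The off-diagonal part of $\Delta(\zeta)$ has second moment at most $KM^4nm/b^2=O(1/n)$. Its diagonal part is bounded by $M^2\bar\rho/b\to0$.

Next write $\tilde V_t=V_t'+V_t''$, where $V_t'$ is the centred version of $V_t\ind\{V_t\le L\}$. Conditioning on $\mathcal G$ gives
\begin{align*}
\E(b^{-1}V'^\top G\zeta)^2&\le b^{-2}M^2L^2\sum_{s,t}G_{st}^2=O(1/n),\\
\E|b^{-1}V''^\top G\zeta|&\le b^{-1}M\sum_s\E|V_s''|\Bigl(\sum_tG_{st}^2\Bigr)^{1/2}\le KM\E[V_1\ind\{V_1>L\}].
\end{align*}
Letting $n\to\infty$ and then $L\to\infty$ proves the claim.

We now apply Lemma~\ref{lem:clt} conditionally on $\mathcal G$, with $\beta_t=\vartheta_n\sigma^2c_tI_t$. Since $\Delta(V)$ is $\mathcal G$-measurable, the assertion follows with $W_n(v)/s_n(v)$ in place of $W_n/s_n$. By \eqref{eq:approx}, we may let $M\to\infty$.
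\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elem}]
(i) Let $\E_\varepsilon$ denote expectation over the signs. Then $\E_\varepsilon\Pi_n^2$ is the sum of the squared coefficients. Bonami's inequality states that $\E_\varepsilon\Pi_n^4\le81(\E_\varepsilon\Pi_n^2)^2$; see Chapter~9 of \cite{od}. By the Paley-Zygmund inequality, $\Pi_n^2\ge\E_\varepsilon\Pi_n^2/2$ with conditional probability at least $1/324$. The claim follows.

(ii) Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E e^{-S_n}\le e^{-\E S_n/2}$, and the left side tends to one.
\end{proof}

\section{Proof of Theorem~\ref{thm:var}}

The idea is to insert two large observations far apart and take a second difference of the statistic.

\begin{proof}
For a sample $z=(z_1,\ldots,z_n)$, with $z_t=0$ for other $t$, put
\[
\Gamma_j(z)=\sum_tz_t\otimes z_{t-j},\qquad N(z)=\sum_{j=1}^{n-1}w_j\hs{\Gamma_j(z)}^2,\qquad\Sigma(z)=\sum_t\|z_t\|^2,
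\]
and $F(z)=N(z)-C_n(k)\Sigma^2(z)/n$. Since $\hs{\Ch(0)}\le\hat\sigma_n^2$, the assumption $T_n=O_p(1)$ implies that, for the observed sample,
\begin{equation}\label{eq:F}
F=O_p(1)\,\sqrt p\,\Sigma^2/n.
\end{equation}
This remains true conditionally on events whose probabilities are bounded away from zero.

After enlarging the probability space, write $Y_t=h(U_t)$. Here $h$ is nonincreasing, the pairs $(u_t,U_t)$ are independent and identically distributed, and $U_t$ is uniform on $(0,1)$. Call $t$ \emph{marked} if $U_t\le1/n$. Let $z_1,\ldots,z_n$ have the distribution of an unmarked observation, and let $x,y$ have that of a marked one. Let $s$ and $t$ be uniform on the first and the last $\lfloor n/3\rfloor$ indices, respectively. All these variables are independent.

Obtain $z^{10}$ from $z$ by replacing $z_s$ with $x$, $z^{01}$ by replacing $z_t$ with $y$, and $z^{11}$ by doing both. Each of the four samples has the distribution of $(u_1,\ldots,u_n)$ given an event whose probability is bounded away from zero. So \eqref{eq:F} holds for each of them. Put
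\[
J=\E\|z_1\|^2,\qquad\xi=\E z_1,\qquad x'=x-z_s,\qquad y'=y-z_t.
\]
For large $n$, $J$ is finite and positive.

\emph{Step 1: the mean is small.} We have $\Sigma(z)=O_p(nJ)$, so $N(z)=O_p(pnJ^2)$ by \eqref{eq:F}. Each summand of $\Gamma_j(z)$ shares an index with at most two others. Hence $\E\hs{\Gamma_j(z)-(n-j)\xi\otimes\xi}^2\le3nJ^2$. It follows that $\sum_jw_j(n-j)^2\|\xi\|^4=O(pnJ^2)$, and therefore
\begin{equation}\label{eq:xi}
\|\xi\|^2\le KJ/\sqrt n,\qquad\max_j\E\hs{\Gamma_j(z)}^2\le KnJ^2.
\end{equation}

\emph{Step 2: one observation cannot dominate.} We have $\Gamma_j(z^{10})=\Gamma_j(z)+\Phi_j$, where $\Phi_j=x'\otimes z_{s-j}+z_{s+j}\otimes x'$. Hence $N(z^{10})=O_p(pnJ^2+pJ\|x\|^2)$. On the other hand, \eqref{eq:F} gives $N(z^{10})\ge p\|x\|^4/(Kn)$ with probability tending to one. So $\|x\|^2=O_p(nJ)$, and likewise $\|y\|^2=O_p(nJ)$. Consequently $F=O_p(\sqrt p\,nJ^2)$ for all four samples.

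\emph{Step 3: the second difference.} Write $\partial f=f(z^{11})-f(z^{10})-f(z^{01})+f(z)$. Then
\[
\partial\Sigma^2=2(\|x\|^2-\|z_s\|^2)(\|y\|^2-\|z_t\|^2)=2\|x\|^2\|y\|^2+O_p(nJ^2).
\]
For the lag $d=t-s$, \eqref{eq:xi} and Step 2 give $\hs{\Gamma_d}\le\|x\|\|y\|+O_p(\sqrt nJ)$ in all four samples. Since $w_d=o(p/n)$ uniformly, this lag contributes $o(p/n)\|x\|^2\|y\|^2+O_p(nJ^2)$ to $\partial N$.

For $j\ne d$ we have $\partial\hs{\Gamma_j}^2=2\langle\Phi_j,\Psi_j\rangle_{\mathrm{HS}}$, where $\Psi_j=y'\otimes z_{t-j}+z_{t+j}\otimes y'$. Condition on $s,t,x,y,z_s,z_t$. Then $\sum_{j\ne d}w_j\langle\Phi_j,\Psi_j\rangle_{\mathrm{HS}}$ splits into four sums of the form $\sum_{j\ne d}w_j\beta(z_{s\pm j},z_{t\pm j})$, where $\beta$ is bilinear with norm at most $\|x'\|\|y'\|$.

In each sum, the two indices coincide for at most one $j$, and that term is $O_p(\|x'\|\|y'\|J)$. Every other value of $\beta$ has mean at most $\|x'\|\|y'\|\|\xi\|^2$ in absolute value and second moment at most $\|x'\|^2\|y'\|^2J^2$. It shares an index with at most two other terms. By \eqref{eq:xi} and Step 2, each of the four sums is therefore
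\[
O_p\bigl(\|x'\|\|y'\|(p\|\xi\|^2+\sqrt p\,J)\bigr)=O_p(\sqrt p\,nJ^2).
\]
Since also $\partial F=O_p(\sqrt p\,nJ^2)$ and $C_n(k)\asymp p$, we conclude that
\[
(p/n)\|x\|^2\|y\|^2=O_p(\sqrt p\,nJ^2).
\]

\emph{Step 4: conclusion.} Both $\|x\|^2$ and $\|y\|^2$ are at least $h(1/n)$. Put $\mathcal I_n=\int_{1/n}^1h=(1-1/n)J$. Step 3 gives $h(1/n)\le Knp_n^{-1/4}\mathcal I_n$, so that
\[
\mathcal I_n-\mathcal I_{n-1}\le\frac{h(1/n)}{n(n-1)}\le Kn^{-1}p_n^{-1/4}\,\mathcal I_n.
\]
The factors $n^{-1}p_n^{-1/4}$ are summable, and hence $\mathcal I_n$ is bounded. Thus $\E Y_1<\infty$. Now $J$ is bounded and $\xi\to\E u_0$, so \eqref{eq:xi} gives $\E u_0=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

We first extract a necessary condition and a sufficient condition from Appendix~\ref{app:main}. Let $\phi(x)=\min(x,x^2)$ for $x\ge0$, and let $\Lambda_t=\sum_{j\ge t}w_j$.

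\begin{lemma}\label{lem:crit}
Suppose that the hypotheses of Theorem~\ref{thm:main} hold and that $p/n\to0$.

(i) If $T_n\xrightarrow{d}N(0,1)$, then $p\E\tau^2(Y_1\sqrt p/n)\to0$.

(ii) If (a) holds and $np\E\phi(XX'/b)\to0$, then $\Delta_n=\mu\sum_tc_tX_t+o_p(1)$. If in addition $\sum_t\E\phi(|c_t|X)\to0$, then $T_n\xrightarrow{d}N(0,1)$.
\end{lemma}

\begin{proof}
Condition (a) implies $\mu\to\sigma^2$. We have $\psi_t(x)=\mu c_tx-\chi_t(x)$, where
\[
\chi_t(x)=\sum_s\E(w_{|t-s|}xX/b-1)_+\ge0.
\]
(i) Splitting the sum at a large multiple of $p$ shows that $\sum_j\min(j/n,1)w_j=o(p)$. Hence $\bar\rho=2\Lambda_1-o(p)$. Also $\Lambda_1\ge\delta p/3$ and $\rho_t\le t+\Lambda_1$. Therefore
\begin{equation}\label{eq:ct}
c_t\le-\sqrt p/(Kn)\quad\text{for }t\le\delta p/6.
\end{equation}
Take $q_n$ from Theorem~\ref{thm:main}. Since $\psi_t(x)\le\mu c_tx$, condition (c) gives $p\E\tau^2(X\sqrt p/n)\to0$. We may replace $X$ by $Y_1$ because $p\Prob(Y_1>q_n)\to0$.

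(ii) Both $\tau^2(x)$ and $(x-1)_+$ are at most $\phi(x)$, and $\phi(wx)\le w\phi(x)$ for $0\le w\le1$. So (b) holds and $\sum_t\E\chi_t(X)\to0$. The first claim follows from \eqref{eq:lin} and $\sum_tc_t=0$. Under the additional condition, the variance of $\sum_t\tau(c_tX_t)$ and the $L^1$ norm of $\sum_t[c_tX_t-\tau(c_tX_t)]$ tend to zero. Since $\sum_tc_tX_t$ has mean zero, it tends to zero in probability. Now apply \eqref{eq:equiv}.
\end{proof}

Put $e_t=\Lambda_t+\Lambda_{n+1-t}$, and let $\bar e$ be the average of $e_1,\ldots,e_n$. Then $\rho_t=2\Lambda_1-e_t$ and $c_t=(\bar e-e_t)/b$. If $\alpha=1$, then $\Lambda_t\le Kp\min(1,p/t)$. By Jensen's inequality, for every fixed $a>1$,
\begin{equation}\label{eq:csum}
\sum_{t=1}^n|c_t|^a\le Kp(\sqrt p/n)^a,\qquad\text{and}\qquad\max_tc_t\le\frac{Kp^2\log(n/p)}{nb}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $a_1=r_1/2<2$ and $a=r_2/2\in(1,4/3)$. Then
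\[
p\asymp(n/\sqrt p)^{a_1},\qquad b^a\asymp np,\qquad b^{a\nu}\asymp p,\qquad b^{1-\nu}\asymp n^{1/a}.
\]
Conditions \eqref{eq:edge} and \eqref{eq:pair} state that $\Prob(Y_1>x)=o(x^{-a_1})$ and
\begin{equation}\label{eq:pairY}
\Prob(Y_1Y_2>x,\ \min(Y_1,Y_2)>x^\nu)=o(x^{-a}).
\end{equation}

\emph{Necessity.} Assumption~\ref{as:mom} holds by Theorem~\ref{thm:var}, so Theorem~\ref{thm:main} applies. Lemma~\ref{lem:crit}(i) gives $p\Prob(Y_1>\epsilon n/\sqrt p)\to0$ for every $\epsilon>0$, which implies \eqref{eq:edge}.

Condition (b) gives $np\Prob(XX'>\epsilon b)\to0$ for every $\epsilon>0$. For large $x$ take $n=\lfloor x^{2/(2+\gamma)}\rfloor$, so that $b\asymp x$ and $\Prob(XX'>x)=o(x^{-a})$. Then
\[
\Prob(Y_1>\sqrt x)\le\Prob(XX'>x)^{1/2}+\Prob(Y_1>q_n)=o(x^{-a/2}),
\]
because $1/n\le(np)^{-1/2}$. Thus $\Prob(Y_1>y)=o(y^{-a})$ as $y\to\infty$. The probability in \eqref{eq:pairY} is at most
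\[
\Prob(XX'>x)+2\Prob(Y_1>q_n)\Prob(Y_1>x^\nu)=o(x^{-a})+o(1/n)\,o(1/p)=o(x^{-a}).
\]

\emph{Sufficiency.} By Remark~\ref{rem:mom}, $\Prob(Y_1>y)=o(y^{-a})$. In particular, Assumption~\ref{as:mom} holds. Take $q_n=n^{1/a}$. Then $n\Prob(Y_1>q_n)\to0$ and $\E X^2\le Kq_n^{2-a}$. Hence $\sqrt p\,\E X^2/n\le Kn^{\gamma/2-\nu}\to0$, and (a) holds.

Let $x\ge1$. If $XX'>x$, then $Y_1Y_2>x$ and $\min(Y_1,Y_2)>x/q_n$. The case $\min(Y_1,Y_2)>x^\nu$ is covered by \eqref{eq:pairY}. The remaining range $(x/q_n,x^\nu]$ is covered by at most $K(1+\log_+(b/x))$ intervals $(y/2,y]$ with $y\le x^\nu$. Each interval contributes at most
\[
2\Prob(Y_1>y/2)\Prob(Y_2>x/y)\le Kx^{-a}\sup_{z\ge x^{1-\nu}}z^a\Prob(Y_1>z).
\]
Hence there is a bounded function $\ell$, independent of $n$ and vanishing at infinity, such that
\[
\Prob(XX'>x)\le\ell(x)\,x^{-a}(1+\log_+(b/x))\qquad\text{for all }x>0.
\]
Since $\phi'(z)\le2\min(z,1)$ and $1<a<2$, dominated convergence gives
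\[
np\E\phi(XX'/b)\le K\int_0^\infty\min(z,1)\,\ell(bz)\,z^{-a}(1+\log_+(1/z))\,dz\to0.
\]
So far we have not used \eqref{eq:edge}.

Finally, let $a'=\max(a_1,a)\in(1,2)$. Then $\Prob(Y_1>y)=o(y^{-a'})$, and the same integration gives $\E\phi(cY_1)=o(c^{a'})$ as $c\downarrow0$. By \eqref{eq:csum} and $a'\ge a_1$, the sum $\sum_t|c_t|^{a'}$ is bounded. As $\max_t|c_t|\to0$, it follows that $\sum_t\E\phi(|c_t|X)\to0$. Lemma~\ref{lem:crit}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of the claims in Remark~\ref{rem:four}]
If $\E Y_1^2<\infty$, apply Lemma~\ref{lem:crit}(ii) with $q_n=\infty$. Since $\phi(x)\le x^2$, the two quantities there are $O(1/n)$ and $O(p/n)$.

If $\E Y_1^2=\infty$, take $p=n\{\E\min(Y_1^2,n)\}^{-1/2}$. Then $p\ge\sqrt n$ and $p=o(n)$. For large $n$,
\[
p\E\tau^2(Y_1\sqrt p/n)=(p/n)^2\E\min(Y_1^2,n^2/p)\ge1.
\]
By Lemma~\ref{lem:crit}(i), the normal limit fails.
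\end{proof}

\begin{proof}[Proof of \eqref{eq:size}]
Since $r>r_2$, condition \eqref{eq:pair} holds. The preceding proof of sufficiency and Lemma~\ref{lem:crit}(ii) give $\Delta_n=\mu\sum_tc_t(Y_t-\sigma^2)+o_p(1)$.

Put $\kappa=r/2\in(1,2)$ and $M_n=(\sum_t|c_t|^\kappa)^{1/\kappa}$. By \eqref{eq:ct} and \eqref{eq:csum}, $M_n^\kappa\asymp p(\sqrt p/n)^\kappa$, which diverges because $r<r_1$. Moreover, $\max_t|c_t|=o(M_n)$, and by \eqref{eq:csum} the positive $c_t$ contribute $o(M_n^\kappa)$ to $\sum_t|c_t|^\kappa$.

The variable $Y_1-\sigma^2$ lies in the normal domain of attraction of a centred $\kappa$-stable variable $S$ that is totally skewed to the right. So the logarithm of its characteristic function is asymptotic at the origin to that of $S$. Multiplying characteristic functions gives $\Delta_n/M_n\xrightarrow{d}-\sigma^2S$. The distribution of $S$ is continuous and $\Prob(S<0)=1/\kappa$; see \cite{zol}. By \eqref{eq:T}, $\Prob(T_n>z)\to1/\kappa=2/r$.
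\end{proof}

\section{Proofs of Theorems~\ref{thm:mod} and \ref{thm:cons}}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
The denominator of $\tilde T_n$ is $s_n(1+o_p(1))$, because $\Ch(0)\to\Cc(0)$ in the Hilbert-Schmidt norm. By \eqref{eq:R} and Lemma~\ref{lem:W}, $\tilde T_n=W_n/s_n+o_p(1)$. Lemma~\ref{lem:indep} with $\vartheta_n=0$ gives the normal limit.

If $T_n\xrightarrow{d}N(0,1)$, then \eqref{eq:T} and \eqref{eq:equiv} give $T_n=W_n/s_n+o_p(1)$, and so $T_n-\tilde T_n\xrightarrow{p}0$. The converse follows from Slutsky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By the ergodic theorem, $\Ch(j)\to\Cc(j)$ almost surely in the Hilbert-Schmidt norm for each $j$. For every $M$,
\[
\frac1{n^2}\sum_{s<t}w_{t-s}Y_sY_t\le KM\,\frac pn\,\hat\sigma_n^2+\Bigl(\frac1n\sum_{t=1}^nY_t\ind\{Y_t>M\}\Bigr)^2.
\]
Letting $n\to\infty$ and then $M\to\infty$ shows that the left side tends to zero almost surely. Since $w_j\to1$ for each $j\ge1$, Fatou's lemma gives $\liminf_nR_n/n\ge\sum_{j\ge1}\hs{\Cc(j)}^2$. By \eqref{eq:orders}, the denominator of $\tilde T_n$ is almost surely asymptotic to $\sqrt{2D_n(k)}\,\hs{\Cc(0)}^2$. The result follows.
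\end{proof}

\end{document}
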